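\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\operatorname{PG}}

\begin{document}
\title{A digit rule for divisible codes over every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $q^r$-divisible multiset of points over $\F_q$ is canonical if it is a sum of $q^i$-fold $(r-i)$-spaces. For $q\in\{2,3\}$ Kurz described, by a rule on the digits of $n$, the cardinalities $n$ for which all such multisets are canonical, and asked for a rule over other fields. We prove that over every finite field the answer depends only on the pairs of consecutive digits of $n$, so that the problem reduces to $r=1$. We obtain the complete rule for all squares $q$. For primes $p$ we obtain it up to a single constant $\tau(p)$, which we determine for $p\le 7$. As a consequence we classify weighted minihypers and Griesmer codes of arbitrary dimension under conditions on the individual digits, with no bound on their sum.

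\smallskip\noindent
\textbf{MSC classification (2020):} Primary 94B05, secondary 51E21, 51E22, 94B65.
\end{abstract}
\maketitle

\section{Introduction}
A linear code is $\Delta$-divisible if $\Delta$ divides all its weights. In geometric terms it is a multiset $\cM$ of points of $\PG(v-1,q)$ with $\cM(H)\equiv\#\cM\pmod\Delta$ for all hyperplanes $H$. Let $\Delta=q^r$ and $[i]_q:=(q^i-1)/(q-1)$. The basic examples are the \emph{pieces} $q^i\chi_S$, where $0\le i\le r$ and $\chi_S$ is the characteristic function of an $(r-i)$-space $S$. Such a piece has cardinality $s_i:=q^i[r+1-i]_q$. Sums of pieces are called \emph{canonical}.

Every integer $n$ has a unique expansion
$$
  n=\sum_{i=0}^r c_is_i\qquad\text{with } c_0,\dots,c_{r-1}\in\{0,\dots,q-1\}\text{ and }c_r\in\Z,
$$
and we call the $c_i$ its \emph{digits}. By \cite[Theorem 1]{KK} a $q^r$-divisible multiset of cardinality $n$ exists if and only if $c_r\ge 0$. This settles the lengths and leaves the question of when the length determines the structure. For $c_r\ge0$ we call $(c_0,\dots,c_r)$ \emph{good} if every $q^r$-divisible multiset of cardinality $n$, in any dimension, is canonical, and \emph{bad} otherwise. So a pair $(a,b)$ is good if all $q$-divisible multisets of $a(q+1)+bq$ points are sums of lines and $q$-fold points.

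K\"orner and Kurz \cite{KoKu} treated $n\le[r+1]_q$. For $q\in\{2,3\}$ Kurz \cite[Theorem 3.1]{Kurz} proved that the digits are good if and only if $c_i+c_{i+1}\le q-1$ for all $i<r$, using computer classifications for $q=3$. He showed that this rule fails for primes $p\ge5$ and posed the problem of finding a rule for these primes and for non-prime fields.

By duality this is also the classical problem of deciding when all minihypers with given parameters are sums of subspaces, see Section~\ref{sec_griesmer}. The general theorems known to us bound the \emph{sum} of the digits. Hamada, Helleseth, and Maekawa \cite{HH,HM} need this sum to be less than $\sqrt q+1$, Ferret and Storme \cite{FS} reach about $2\sqrt q$, and De Beule, Metsch, and Storme \cite{DMS} treat multiple points. The case of a single non-zero digit was studied in \cite{GS,LV}.

\subsection*{Main results}
Throughout, $r\ge1$, $c_r\ge0$, and $p$ is the characteristic of $\F_q$.

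\begin{Theorem}[Digit rule]\label{thm_local}
For every prime power $q$ the digits $(c_0,\dots,c_r)$ are good if and only if all pairs $(c_i,c_{i+1})$ with $0\le i<r$ are good.
\end{Theorem}

Let $\tau(p)$ be the least $a$ such that there is a non-canonical $p$-divisible multiset of $a(p+1)$ points over $\F_p$.

\begin{Theorem}\label{thm_prime}
For $q=p$ the digits are good if and only if for all $0\le i<r$ we have
$$
  c_i+c_{i+1}\le p-1,\qquad c_i\le\tfrac{p-1}{2}\ \text{ if }c_{i+1}>0,\qquad c_i<\tau(p)\ \text{ if }c_{i+1}=0.
$$
Here $\tau(2)=2$, $\tau(3)=3$, $\tau(5)=4$, $\tau(7)=5$, and $\frac{p+3}{2}\le\tau(p)\le p-1$ for all $p\ge5$.
\end{Theorem}

\begin{Theorem}\label{thm_square}
Let $q$ be non-prime. The digits are good if $c_r\le q-q/p$ and for all $0\le i<r$ we have
$$
  c_i<\sqrt q\ \text{ if }c_{i+1}>0,\qquad c_i<\sqrt q+1\ \text{ if }c_{i+1}=0.
$$
If $q$ is a square, then these conditions are also necessary.
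\end{Theorem}

For example, the positive cardinalities with good digits are $4,5,8,9,10,13$ for $q=\Delta=4$ and $5,6,10,11,12,15,16,17,18,20,21,22$ for $q=\Delta=5$. Corollary~\ref{cor_griesmer} translates the theorems to Griesmer codes. For odd primes $p$ it describes all Griesmer codes of dimension $k$ for at least $((p+1)/2)^{k-1}$ of the $p^{k-1}$ residue classes of the minimum distance modulo $p^{k-1}$.

The main new step is the sufficiency in Theorem~\ref{thm_local}. We take the defect of a hyperplane and the induction over hyperplanes of defect zero from \cite{Kurz}. The weights of Reed--Muller codes used there are replaced by a gluing argument at a point of minimum multiplicity and by counting arguments for $r=2$. No computer calculation is needed.

\subsection*{Open problems}
Our rule is not fully explicit in two situations.
\begin{itemize}
  \item We do not determine $\tau(p)$ for $p\ge11$. This affects only digits $c_i$ with $\frac{p+3}{2}\le c_i\le p-2$ that are followed by a zero.
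  \item If $q$ is neither a prime nor a square, then we do not determine all good pairs. Pairs $(a,1)$ are related to small blocking sets, on which see \cite{Sziklai}.
\end{itemize}

Section~\ref{sec_prelim} collects the tools. The two directions of Theorem~\ref{thm_local} are proven in Sections~\ref{sec_necessary} and~\ref{sec_sufficient}. Section~\ref{sec_pairs} treats the pairs and can be read independently of Section~\ref{sec_sufficient}. Section~\ref{sec_griesmer} contains the application to Griesmer codes.

\section{Preliminaries}\label{sec_prelim}
Dimensions are vector space dimensions, so that an $(r-i)$-space has dimension $r+1-i$. The ambient space is $V=\F_q^v$. For a set $X$ of points let $\cM(X)$ be the sum of their multiplicities. A \emph{$0$-point} is a point of multiplicity zero. The \emph{projection} $\cM/P$ from a point $P$ is the multiset in $V/P$ that gives multiplicity $\cM(\ell)-\cM(P)$ to each line $\ell$ through $P$.

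If $\cM$ is $q^r$-divisible, then so is $\cM/P$, and the restriction of $\cM$ to a subspace of codimension $j\le r$ is $q^{r-j}$-divisible \cite[Lemma 2.5]{Kurz}. In particular,
\begin{equation}\label{eq_cong}
  \cM(U)\equiv\#\cM\equiv c_0\pmod q\qquad\text{for all subspaces $U$ of codimension at most $r$.}
\end{equation}

For the rest of this section let $\cM$ be $q^r$-divisible of cardinality $n$, with all digits in $\{0,\dots,q-1\}$. Put
$$
  C:=\sum_{i=0}^rc_i,\qquad N:=\sum_{i=0}^rc_iq^i,\qquad N':=N-c_rq^r,
$$
so that $(q-1)n=q^{r+1}C-N$. The \emph{defect} of a hyperplane $H$ is $d(H):=C-(n-\cM(H))/q^r$, and $H$ is \emph{minimal} if $d(H)=0$. Parts (a) and (b) of the next lemma are \cite[Lemmas A.1 and A.2]{Kurz} for general $q$.

\begin{Lemma}\label{lemma_defect}\leavevmode
\begin{enumerate}
  \item[(a)] If $\cM$ is canonical, then every decomposition has exactly $c_i$ pieces of multiplicity $q^i$, and $d(H)$ is the number of pieces contained in $H$.
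  \item[(b)] We have $d(H)\ge0$. If $H$ is minimal, then $\cM|_H$ is $q^{r-1}$-divisible with digits $(c_0,\dots,c_{r-1})$.
  \item[(c)] Let $P\neq P'$ be points. The mean of $d$ over the hyperplanes missing $P'$ is $(N-\cM(P'))/q^{r+1}$. Its mean over the hyperplanes through $P$ missing $P'$ is $(N+q\cM(P)-\cM(PP'))/q^{r+1}$.
  \item[(d)] Minimal hyperplanes exist, and all multiplicities are at most $N$.
  \item[(e)] If $c_{r-1}+c_r\le q-1$, then a point $P$ lies on a minimal hyperplane if and only if $\cM(P)\le N'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $n=\sum_ie_is_i$ with $e_i\ge0$ and $E:=\sum_ie_i$. Then $\sum_ie_iq^i=N+(E-C)q^{r+1}$, so $E\ge C$. Writing the right hand side as a sum of powers $q^i$ with $i\le r$ needs at least $C+q(E-C)$ summands. Hence $E=C$, and $e_i=c_i$ since the base $q$ expansion is the only shortest such sum. Each piece not contained in $H$ contributes $q^r$ to $n-\cM(H)$.

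(b) We have $\cM(H)=\sum_{i<r}c_iq^i[r-i]_q+q^rd(H)$. So the $q^{r-1}$-divisible multiset $\cM|_H$ has the digits $(c_0,\dots,c_{r-2},c_{r-1}+qd(H))$, and the last one is non-negative.

(c) Every point other than $P'$ lies on a proportion $1/q$ of the hyperplanes missing $P'$. So $n-\cM(H)$ has mean $((q-1)n+\cM(P'))/q$ over them, which gives the first formula. The same count for $\cM/P$ gives the second one.

(d) This follows from (b), (c), and $N<q^{r+1}$.

(e) Necessity is (d) applied to $\cM|_H$, and is trivial for $r=1$. If $\cM(P)\le N'$, then the second mean in (c) is at most $(c_rq^r+qN')/q^{r+1}<(c_r+c_{r-1}+1)/q\le1$.
\end{proof}

For a line $\ell$ let $\nu(\ell):=\lfloor\cM(\ell)/q^r\rfloor$. We call $\ell$ \emph{heavy} if $\nu(\ell)\ge1$. If $x$ is a $0$-point and $\cM/x$ is canonical, then Lemma~\ref{lemma_defect}(a) gives
\begin{equation}\label{eq_heavy}
  \sum_{\ell\ni x}\nu(\ell)=c_r\qquad\text{and}\qquad \cM(\ell)\le q^r\nu(\ell)+N'\ \text{ for all lines }\ell\ni x.
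\end{equation}
If all multiplicities are at most $N'$, then a line $\ell$ contributes at least $\cM(\ell)(\cM(\ell)-N')$ to the sum $\sum_{P\ne P'}\cM(P)\cM(P')\le n^2$. In this case we obtain
\begin{equation}\label{eq_pairs}
  q^r(q^r-N')\sum_\ell\nu(\ell)\le n^2 .
\end{equation}

\section{Base examples and the necessary condition}\label{sec_necessary}
The constructions of the first lemma are those of \cite[Section 3]{Kurz}.

\begin{Lemma}\label{lemma_bad}\leavevmode
\begin{enumerate}
  \item[(a)] If $(c_0',\dots,c_r')$ is bad and $c_i'\le c_i$ for all $i$, then $(c_0,\dots,c_r)$ is bad.
  \item[(b)] If $c_r\ge q$, then $(c_0,\dots,c_r)$ is bad.
  \item[(c)] If $(c_0,\dots,c_r)$ is bad and $c_r\le q-1$, then $(0,c_0,\dots,c_r)$ and $(c_0,\dots,c_r,0)$ are bad.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Place a non-canonical multiset with digits $c'_i$ and a canonical one with digits $c_i-c'_i$ in complementary subspaces. A piece contained in their sum lies in one of the two subspaces, so the sum is not canonical.

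(b) An affine space with $q^{r+1}$ points is $q^r$-divisible. It is not canonical since $[r+1]_q\nmid q^{r+1}$. Now apply (a).

(c) Let $\cM$ be non-canonical. By Lemma~\ref{lemma_defect}(a) so is the $q^{r+1}$-divisible multiset $q\cM$. Next let $\cM'$ be the cone over $\cM$ whose vertex is a new point of multiplicity $N$. Its cardinality $qn+N$ has the digits $(c_0,\dots,c_r,0)$. For hyperplanes through the vertex $\#\cM'-\cM'(H)$ is $q$ times a weight of $\cM$, and for the others it equals $(q-1)n+N=q^{r+1}C$. So $\cM'$ is $q^{r+1}$-divisible and $V$ is a minimal hyperplane. A decomposition of $\cM'$ into pieces would therefore restrict to one of $\cM$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{thm_local}]
By Lemma~\ref{lemma_bad}(b) we may assume $c_r\le q-1$. If $(c_i,c_{i+1})$ is bad, then so is $(0,\dots,0,c_i,c_{i+1},0,\dots,0)$ by part (c), and part (a) applies.
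\end{proof}

\begin{Lemma}\label{lemma_pairs}
Every good pair $(a,b)$ satisfies $a+b\le q-1$, and $2a\le q-1$ if $b\ge1$. If $q$ is not a prime, then $b\le q-q/p$. If $q$ is a square, then $(\sqrt q,1)$ and $(\sqrt q+1,0)$ are bad.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lemma_defect}(a), a $q$-divisible multiset with $1\le b\le q-1$ and all multiplicities less than $q$ is not canonical. We give such examples and then use Lemma~\ref{lemma_bad}(a),(b).

For $1\le a\le q-1$ take a line $\ell$ and pairwise disjoint lines $M_0,\dots,M_a$ meeting it in single points $Q_j$. Then $(q-1)\chi_\ell+\sum_j(\chi_{M_j}-q\chi_{Q_j})$ has the digits $(a,q-a)$, compare \cite[Proposition 3.5]{Kurz}. This also gives the second claim for $q=2$.

Let $B$ be a set of $q+1+a$ lines of $E=\PG(2,q)$ that covers all points and contains no full pencil, i.e., a dual non-trivial blocking set. Then $\sum_{L\in B}\chi_L-\chi_E$ has the digits $(a,1)$, compare \cite[Appendix A]{Kurz}. For $q>2$ the projective triangle and the projective triad give $a=\lceil q/2\rceil$, and for squares a Baer subplane gives $a=\sqrt q$, see \cite[Chapter 13]{Hirschfeld}.

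Let $q$ be non-prime. The $q$ affine points $(x,x^p)$ determine $(q-1)/(p-1)$ directions. Give multiplicity $1$ to these affine points and multiplicity $p-1$ to each direction they do not determine. The total is $(p-1)q+p$, and every line has multiplicity divisible by $p$. Multiplying by $q/p$ gives the digits $(0,q-q/p+1)$, compare \cite{LV}.

Finally, a Baer subgeometry of $\PG(3,q)$ has $(\sqrt q+1)(q+1)$ points, meets each plane in $\sqrt q+1$ or $q+\sqrt q+1$ points, and contains no line.
\end{proof}

\section{Sufficiency of the digit rule}\label{sec_sufficient}
Let all pairs $(c_i,c_{i+1})$ be good, and let $\cM$ be a $q^r$-divisible multiset with these digits. By Lemma~\ref{lemma_pairs} we have
\begin{equation}\label{eq_digits}
  c_i+c_{i+1}\le q-1,\qquad\text{and}\qquad 2c_i\le q-1\ \text{ if }c_{i+1}\ge1 .
\end{equation}
We show that $\cM$ is canonical by induction on $r$, then on $v$, then on $n$. The case $r=1$ is the hypothesis, so let $r\ge2$.

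\subsection{Reductions}
If $v\le r+1$, then we enlarge $V$ so that $v=r+1$. By (\ref{eq_cong}) all multiplicities are congruent to $c_0$ modulo $q$. So $(\cM-c_0\chi_V)/q$ is a $q^{r-1}$-divisible multiset with digits $(c_1,\dots,c_r)$, and we are done. From now on let $v\ge r+2$. Induction gives the following.
\begin{itemize}
  \item $\cM|_H$ is canonical for every minimal hyperplane $H$.
  \item $\cM/x$ is canonical for every $0$-point $x$, so that (\ref{eq_heavy}) holds.
  \item It suffices to find an $r$-space in the support of $\cM$ if $c_0\ge1$, or a point of multiplicity at least $q^r$ if $c_r\ge1$. Indeed, subtracting this piece lowers one digit, and the pairs remain good by Lemma~\ref{lemma_bad}(a).
\end{itemize}
Write $\cM=\cM_0+q\cM_1$ with $0\le\cM_0\le q-1$. Let $Y$ be the set of points of multiplicity greater than $N'$. By Lemma~\ref{lemma_defect}(e) these are the points lying on no minimal hyperplane. By (\ref{eq_heavy}) every line joining a $0$-point to a point of $Y$ is heavy.

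\begin{Lemma}
If $c_0=0$, then $\cM_0=0$. Hence $\cM$ is canonical.
\end{Lemma}
\begin{proof}
The function $\cM_0$ vanishes on all minimal hyperplanes, so its support lies in $Y$. Suppose $\cM_0(y)>0$. A minimal hyperplane $H$ misses $y$ and contains at least $[r+1]_q-(q-1)\sum_{j=1}^{r-1}[j]_q\ge q^r$ $0$-points $x$. For each of them $\cM/x$ is canonical with $c_0=0$. So $q$ divides $\cM(xy)$, and the line $xy$ contains a second point of $Y$. Thus $\#Y>q^2$. But $Y$ is covered by the at most $q-1$ heavy lines through one $0$-point, a contradiction. Now apply induction to $\cM/q$.
\end{proof}

\subsection{Gluing at a point of minimum multiplicity}
From now on let $c_0\ge1$. For a minimal hyperplane $H$, the function $\cM_0|_H$ is a sum of $c_0$ subspaces of dimension $r$, which we call the \emph{components} of $H$. Let $Q$ be a point whose multiplicity $\mu$ is positive and as small as possible.

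\begin{Lemma}\label{lemma_simple}
We have $\mu\le c_0$, so that $Q\notin Y$. In every minimal hyperplane $H$ through $Q$, the point $Q$ lies on exactly one component $F_H$, up to repetition. Every subspace of $H$ through $Q$ on which $\cM_0$ has no zero is contained in $F_H$.
\end{Lemma}
\begin{proof}
Let $F$ be a component of some minimal hyperplane. The components different from $F$ meet it in proper subspaces, and the pieces of multiplicity $q^i$ meet it in codimension at least $i$. Together they cover a proportion of at most $(c_0-1)/q+\sum_{i\ge1}c_iq^{-i}<1-1/q$ of the vectors of $F$. So some point lies only on copies of $F$. Hence each component occurs at least $\mu$ times, which proves the first two claims. A line of $H$ through $Q$ that is not in $F_H$ meets every component in at most one point. Since $c_0<q+1$, it contains a zero of $\cM_0$.
\end{proof}

\begin{Lemma}
If $r\ge3$, then the support of $\cM$ contains an $r$-space.
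\end{Lemma}
\begin{proof}
Let $H_1\ni Q$ be minimal and $F_1:=F_{H_1}$. For a point $Q'\ne Q$ of $F_1$ we have $\cM(QQ')\ge(q+1)\mu$. So Lemma~\ref{lemma_defect}(c) shows:
\begin{equation}\label{eq_prop}
  \text{among the hyperplanes through $Q$ missing $Q'$, a proportion less than $N/q^{r+1}$ is not minimal.}
\end{equation}
In particular there is a minimal $H_2\ni Q$ not containing $F_1$. By Lemma~\ref{lemma_simple} the subspace $F_2:=F_{H_2}$ contains $F_1\cap H_2$. So $F:=F_1+F_2$ has dimension $r+1$, and $F_1\cap F_2$ has dimension $r-1\ge2$. Fix a point $Q'\neq Q$ of $F_1\cap F_2$.

Let $H'$ be a minimal hyperplane through $Q$ missing $Q'$. Comparing dimensions gives $F\cap H'=(F_1\cap H')+(F_2\cap H')$. Both summands lie in $F_{H'}$, so $\cM_0$ has no zero on $F\cap H'$.

Suppose that $F$ contains a $0$-point $x$. By Lemma~\ref{lemma_defect}(c) there is a minimal hyperplane $H$ through $x$ missing $Q$. The subspace $E:=F\cap H$ has dimension $r$ and is not a component of $H$, since it contains $x$. So the support of $\cM_0|_E$ is covered by $c_0$ hyperplanes $E_1,\dots,E_{c_0}$ of $E$. A vector space over $\F_q$ is not a union of $c_0\le q-1$ proper subspaces. Hence for each $H'$ as above, $E\cap H'$ is one of the $E_j$.

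Thus every such $H'$ contains one of the $c_0$ subspaces $\langle Q,E_j\rangle$ of dimension $r$. Each of these lies in a proportion of at most $q^{1-r}$ of the hyperplanes through $Q$ missing $Q'$. With (\ref{eq_prop}) we obtain $q^{r+1}<N+c_0q^2$. However, (\ref{eq_digits}) gives $N<(q-1)q^r+q^{r-1}$, and $c_0q^2\le(q-1)q^{r-1}$ since $r\ge3$. This is a contradiction.
\end{proof}

\begin{Lemma}
If $r=2$ and $c_2=0$, then the support of $\cM$ contains a plane.
\end{Lemma}
\begin{proof}
Let $\cS$ be the set of lines through $Q$ on which $\cM_0$ has no zero, regarded as a set of points of $V/Q$. By Lemma~\ref{lemma_simple} every minimal hyperplane through $Q$ contains exactly one of them. The number of non-minimal hyperplanes through $Q$ is at most
$$
  \sum_{H\ni Q}d(H)=C[v-1]_q-q^{v-4}(n-\mu)<q^{v-4}\,\frac{N+(q-1)\mu}{q-1}\le q^{v-3},
$$
because $N+(q-1)\mu\le q(c_0+c_1)$. So some minimal hyperplane misses any given point of $V/Q$, and $\#\cS\ge2$.

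Each hyperplane $A$ of $V/Q$ lies in $[v-2]_q>q^{v-3}$ pencils. In one of them the other $q$ members are all minimal. If the axis of this pencil meets $\cS$, then $\cS\subseteq A$. Otherwise $\#\cS=q+\#(\cS\cap A)$. Taking $A$ minimal gives $\#\cS=q+1$. Consequently every hyperplane through two points of $\cS$ contains $\cS$. So $\cS$ is a line of $V/Q$, i.e., a plane through $Q$.
\end{proof}

\subsection{The case $r=2$ with $c_2\ge1$}
The following proposition completes the proof of Theorem~\ref{thm_local}.

\begin{Proposition}
If $r=2$ and $c_0,c_2\ge1$, then the support of $\cM$ contains a plane or some point has multiplicity at least $q^2$.
\end{Proposition}
\begin{proof}
Assume that neither holds. For $y\in Y$ let $\theta_y:=q^2-\cM(y)\ge1$. Every hyperplane $H$ satisfies $\cM(H)=c_0(q+1)+c_1q+q^2d(H)$, where $c_0(q+1)+c_1q\le q^2-1$.

\smallskip
\emph{Step 1: If $y\in Y$, then $v=4$ and $\theta_y\le c_1$.}
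All hyperplanes through $y$ have positive defect, and the second mean in Lemma~\ref{lemma_defect}(c) is less than $2$. So some $G\ni y$ has $d(G)=1$, and
$$
  \cM(G\setminus y)=c_0(q+1)+c_1q+\theta_y\le q^2-1+\theta_y .
$$
A line $\ell\ni y$ has $\cM(\ell\setminus y)\ge\theta_y$ if it contains a $0$-point, since it is then heavy. Otherwise $\cM(\ell\setminus y)\ge q$. As $G$ contains a plane, it contains a $0$-point. Hence $([v-2]_q-1)\min\{\theta_y,q\}\le q^2-1$, which forces $v=4$ and $\theta_y<q$. Now every line through $y$ is heavy, so it has multiplicity at least $q^2+c_0$ by (\ref{eq_cong}). This gives $(q+1)(\theta_y+c_0)\le\cM(G\setminus y)$, i.e., $\theta_y\le c_1$.

\smallskip
\emph{Step 2: We have $c_1\ge1$ and $v=4$.}
If $c_1=0$, then $Y=\emptyset$ and all multiplicities are at most $c_0$. Then no line through a $0$-point is heavy, contradicting (\ref{eq_heavy}). So $c_1\ge1$. By (\ref{eq_digits}) we have $q\ge3$, $c_0,c_1\le(q-1)/2$, and $N'\le(q^2-1)/2$.

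Let $v\ge5$, so that $Y=\emptyset$. A minimal hyperplane contains no heavy line and at least $[4]_q-c_0(q+1)-c_1\ge q^3+q^2/2$ $0$-points. So (\ref{eq_heavy}) gives $\sum_\ell\nu(\ell)\ge c_2(q^3+q^2/2)$. Moreover $n<q^2(q+c_2)$ and $(q+c_2)^2\le c_2(q+1)^2$. Thus (\ref{eq_pairs}) yields $(2q+1)(q^2+1)<4(q+1)^2$, which is false for $q\ge3$.

\smallskip
So $v=4$, and every line $\ell$ satisfies $\cM_0(\ell)\equiv\cM(\ell)\equiv c_0\pmod q$. For a $0$-point $x$, the projection $\cM/x$ consists of $c_0$ copies of the plane $V/x$, of $c_1$ lines of multiplicity $q$, and of $c_2$ points of multiplicity $q^2$.

\smallskip
\emph{Step 3: Every heavy line containing a $0$-point meets $Y$.}
Otherwise choose a counterexample $\ell_0$ with $\nu_0:=\nu(\ell_0)$ as small as possible, and a $0$-point $x$ on it. Since $c_1+c_2\le q-1$, there is a plane $G\supset\ell_0$ that contains no other heavy line through $x$ and such that $G/x$ is not a piece of $\cM/x$. Then $d(G)=\nu_0$ and $G\cap Y=\emptyset$. So all points of $G$ lie on minimal planes, whence $\cM_0\le c_0$ and $\cM_1\le c_1$ on $G$. Also, some line $m$ with $x\in m\subset G$ has $\cM(m)=c_0$.

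The line $m$ contains at least $q+1-c_0\ge c_1+2$ $0$-points $x'$. For each of them $G/x'$ is not a piece of $\cM/x'$, because $\cM(m)=c_0$. So the values of $\nu$ on the lines of $G$ through $x'$ sum to $d(G)=\nu_0$. By the choice of $\ell_0$ exactly one of these lines is heavy, and it has $\nu=\nu_0$. We obtain a set $\cS$ of at least $c_1+2\ge3$ lines of $G$. Each $\ell\in\cS$ contains a $0$-point and has $\cM(\ell)\ge c_0+\nu_0q^2$. They have the following properties.
\begin{enumerate}
  \item[(i)] $\cM_1(\ell)\ge c_1+2$ for $\ell\in\cS$. Indeed, $\cM_0(\ell)\le qc_0$ and $\cM_0(\ell)\equiv c_0\pmod q$ give $\cM_0(\ell)\le c_0+q(c_0-1)$, so that $\cM_1(\ell)\ge q+1-c_0$.
  \item[(ii)] $\cM_1(G\setminus\ell)\le c_1$ for $\ell\in\cS$. Indeed, $\cM(G\setminus\ell)\le qc_0+qc_1$, and each of the other $q$ lines of $G$ through a $0$-point of $\ell$ contributes at least $c_0$ to $\cM_0(G\setminus\ell)$.
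  \item[(iii)] A point $P$ on $s$ lines of $\cS$ has $\cM_1(P)\ge s-1$. Indeed, summing over the lines of $G$ through $P$ gives $\cM(G)+q\cM(P)\ge(q+1)c_0+s\nu_0q^2$. So $\cM(P)\ge(s-1)q-c_1$, while $\cM_0(P)+c_1<q$.
\end{enumerate}
Let $P$ lie on exactly $s\ge2$ lines of $\cS$, and let $\ell$ be one of them. For each of the other $s-1$ lines $\ell'$ put $w(\ell'):=\cM_1(\ell'\setminus P)$. By (ii) these numbers sum to at most $c_1\le\#\cS-2$. We have $w(\ell')\ge2$ by (i). By (iii) we have $w(\ell')\ge\#\cS-s$, since $\ell'$ meets all lines of $\cS$ that miss $P$.

If $s\ge3$, then $2(s-1)\le\#\cS-2$ and $2(\#\cS-s)\le\#\cS-2$, and adding these gives a contradiction. So no three lines of $\cS$ are concurrent. By (i) and (ii) every intersection point has $\cM_1\ge2$. Then $w(\ell')\ge2(\#\cS-2)>\#\cS-2$, again a contradiction.

\smallskip
\emph{Step 4: The final contradiction.}
By Step 3 and (\ref{eq_heavy}) the set $Y$ is not empty. A line through a $0$-point with $k\le q$ points of $Y$ has multiplicity at least $k(q^2-c_1)>(k-1)q^2+N'$. So (\ref{eq_heavy}) gives $\#Y\le c_2<q$.

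For a line $\ell$ let $\varepsilon(\ell):=(\cM_0(\ell)-c_0)/q$, a non-negative integer. With $\eta:=(\#\cM_0-c_0[3]_q)/q$, every point $P$ satisfies
$$
  \sum_{\ell\ni P}\varepsilon(\ell)=\eta+(q+1)\cM_0(P).
$$
For $y\in Y$ we have $c_0<\cM_0(y)=q-\theta_y\le q-1$ by Step 1. So $\varepsilon(\ell)\ge1$ for all $[3]_q$ lines $\ell\ni y$, and
\begin{equation}\label{eq_eta}
  0\le\sum_{\ell\ni y}\big(\varepsilon(\ell)-1\big)\le\eta-q-2 .
\end{equation}

Let $x$ be a $0$-point. A non-heavy line through $x$ lies in a minimal plane by Lemma~\ref{lemma_defect}(e) applied to $\cM/x$. It is not a component of this plane, so it has $\varepsilon=0$. With Step 3 we obtain $\eta-\#Y\le\sum_{y\in Y}(\varepsilon(xy)-1)$.

Sum this inequality over the $z$ $0$-points of a minimal plane, where $z\ge[3]_q-c_0(q+1)-c_1>q$. For fixed $y$ the lines $xy$ are distinct, so (\ref{eq_eta}) gives
$$
  z(\eta-\#Y)\le\#Y\,(\eta-q-2).
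$$
This is impossible, since $z>\#Y\ge1$ and $\eta-\#Y>\eta-q-2\ge0$.
\end{proof}

\section{Good pairs}\label{sec_pairs}
In this section $\cM$ is $q$-divisible with digits $(a,b)$, where $a,b\le q-1$. Thus $\cM(H)=a+qd(H)$.

\subsection{The plane}
Let $v=3$. Double counting gives
\begin{equation}\label{eq_plane}
  \sum_{H\ni P}d(H)=b+\cM(P)\qquad\text{and}\qquad\sum_Hd(H)=b(q+1)+a .
\end{equation}
For $b=0$ this shows that $\cM=\sum_Hd(H)\chi_H$ is canonical. For $b\ge1$ the function $d$ is a weighted $b$-fold blocking set of the dual plane. The two propositions below are weighted forms of the bounds of Blokhuis \cite{Blokhuis} and Ball \cite{Ball96} and of Bruen's bound, and they use the same methods. The case $a=0$ is due to Landjev and Vandendriessche \cite{LV}.

On a line $L$ we use coordinates $X=(X_1,X_2)$, write $X^q:=(X_1^q,X_2^q)$, and let $\lambda_P(X)$ be a linear form vanishing at the point $P\in L$.

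\begin{Lemma}[Compare {\cite{Bruen92}}]\label{lemma_redei}
Let $\delta$ assign a non-negative integer to each line, and let $L$ be a line. Assume that $\sum_{H\ni P}\delta(H)\ge t$ for all $P\notin L$ and that $\sum_{H\ne L}\delta(H)=tq+u$ with $0\le u<q$. For $P\in L$ put $e_P:=\sum_{H\ni P}\delta(H)-\delta(L)$. Then $\prod_{P\in L}\lambda_P^{e_P}=G(X;X^q)$ for a form $G(X;Z)$ of bidegree $(u,t)$.
\end{Lemma}
\begin{proof}
Take $L$ as the line at infinity. Let $R(X_1,X_2)$ be the product of the affine equations of the lines $H\neq L$, each taken $\delta(H)$ times. It vanishes to order at least $t$ at every point of $\F_q^2$. Write
$$
  R=\sum_{i,j}(X_1^q-X_1)^i(X_2^q-X_2)^jR_{ij},
$$
where $R_{ij}$ has degree less than $q$ in each variable and total degree at most $\deg R-q(i+j)$. The two binomials are local coordinates at every point of $\F_q^2$. So induction on $i+j$ shows that the $R_{ij}$ with $i+j<t$ vanish on $\F_q^2$ and hence are zero. As $u<q$, only terms with $i+j=t$ remain. Now take the homogeneous part of degree $tq+u$.
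\end{proof}

\begin{Proposition}\label{prop_prime}
Let $v=3$, $q=p$, $b\ge1$, $2a\le p-1$, and $a+b\le p-1$. Then some point has multiplicity at least $p$.
\end{Proposition}
\begin{proof}
Assume the contrary. There is a $0$-point $x$ since $n<[3]_p$. By (\ref{eq_plane}) it lies on a line $L$ with $1\le\mu:=d(L)\le b$. Put $s:=b-\mu$. Lemma~\ref{lemma_redei} gives a form $G$ of bidegree $(s+a,b)$ with $G(X;X^p)=\prod_{P\in L}\lambda_P^{s+\cM(P)}$. For any form $G'(X;Z)$ and any $P\in L$, the forms $G'(X;X^p)$ and $G'(X;P)$ agree modulo $\lambda_P^p$ in an affine chart around $P$. In particular $G(X;P)$ vanishes to order at least $s$ at $P$.

We claim that $(X_1Z_2-X_2Z_1)^s$ divides $G$. Let $s\ge1$. Take a partial derivative of $G$ of order $s-1$ with respect to $X$ and set $Z=X$. The result is a binary form of degree $a+b+1\le p$ that vanishes at all $p+1$ points of $L$, so it is zero. Since $s+a<p$, Euler's formula shows that the derivatives of lower order vanish for $Z=X$ as well. This proves the claim. The quotient $\Phi$ has bidegree $(a,\mu)$, and $\Phi(X;X^p)$ is a non-zero scalar multiple of $\prod_P\lambda_P^{\cM(P)}$.

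Let $\Phi_1$ be an absolutely irreducible factor of $\Phi$ of bidegree $(a_1,\mu_1)$ with $\mu_1\ge1$. Let $m_P\le\cM(P)<p$ be the multiplicity of $P$ as a root of $\Phi_1(X;X^p)$. Then $\sum_Pm_P=a_1+p\mu_1$, and $m_P$ is also the order of $\Phi_1(X;P)$ at $P$. In particular $a_1\ge1$. The form $\Phi_1(X;X)$ does not vanish at $x$, so at most $a_1+\mu_1$ points have $m_P\ge1$.

The resultant of $\partial\Phi_1/\partial X_1$ and $\partial\Phi_1/\partial X_2$ with respect to $X$ is a form in $Z$ of degree $2\mu_1(a_1-1)$. It is non-zero because $\Phi_1$ is irreducible and $a_1<p$. At $Z=P$ the Sylvester matrix has corank at least $m_P-1$, so the resultant vanishes there at least to this order. Hence
$$
  a_1+p\mu_1\le(a_1+\mu_1)+2\mu_1(a_1-1).
$$
This gives $p\le2a_1-1\le2a-1$, a contradiction.
\end{proof}

\begin{Proposition}\label{prop_nonprime}
Let $v=3$, let $q$ be non-prime, $1\le b\le q-q/p$, and $a<\sqrt q$. Then some point has multiplicity at least $q$.
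\end{Proposition}
\begin{proof}
Note that $a<q/p$, so that $a+b\le q-1$. Squaring the first equation of (\ref{eq_plane}), summing over $P$, and using $d(H)^2\ge d(H)$ gives
$$
  \sum_P\cM(P)^2\ge a^2+qa+qb(q+1-b).
$$
If all multiplicities were at most $a$, then the left hand side would be at most $an$. This would give $a^2-a\ge b(q+1-a-b)\ge q-a$, which is false. So there is a point $y$ with $\cM(y)>a$, and all lines through $y$ have positive defect.

Suppose that $\theta:=q-\cM(y)\ge1$, and put $t:=b-1$. Let $\delta$ arise from $d$ by subtracting $1$ on every line through $y$. The values of $\delta$ on the lines through $y$ sum to $t-\theta$. Hence $\theta\le t$, and some $L\ni y$ has $\delta(L)=0$. Apply Lemma~\ref{lemma_redei} with $u=t+a$, and use an affine coordinate $T$ on $L$ with $y$ at infinity. We obtain a polynomial $f$ of degree $a+\theta$ such that every exponent occurring in
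$$
  (T^q-T)^tf(T)=\sum_i(-1)^i\binom ti T^{q(t-i)+i}f(T)
$$
has residue at most $t+a$ modulo $q$.

As in \cite{Ball00} we look for a non-vanishing binomial coefficient. Let $i$ be the least integer greater than $t-\theta$ with $p\nmid\binom ti$. By Lucas's theorem, consecutive integers $i'$ with $p\nmid\binom t{i'}$ differ by $p^k-(t\bmod p^k)$ for some $p^k\le q/p$. This difference is at most $q/p-(t\bmod q/p)$. Since $t<q-q/p$, we get $i\le q-q/p-\theta\le q-1-a-\theta$.

The leading exponent $q(t-i)+i+a+\theta$ of the $i$th summand therefore has residue between $t+a+1$ and $q-1$. The summands with larger index have smaller degree. Those with smaller index contain only exponents that are at least $q(t-i+1)$. So this term does not cancel, a contradiction.
\end{proof}

\subsection{Arbitrary dimension}
Define a set $\cP$ of pairs as follows. For $q=p$ it consists of the pairs of Proposition~\ref{prop_prime} and the pairs $(a,0)$ with $a\le(p+1)/2$. For non-prime $q$ it consists of the pairs of Proposition~\ref{prop_nonprime} and the pairs $(a,0)$ with $a<\sqrt q+1$. In both cases $\cP$ is closed under lowering an entry, and $(a,0)\in\cP$ implies $(a-m,m)\in\cP$ for $1\le m\le a$. The case $b=0$ of the next proposition is essentially in \cite{GS}.

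\begin{Proposition}\label{prop_lift}
All pairs in $\cP$ are good.
\end{Proposition}
\begin{proof}
We use induction on $v$ and then on $n>0$. It suffices to find a line in the support if $b=0$, and a point of multiplicity at least $q$ if $b\ge1$. This was done above for $v=3$, which includes the smaller $v$. So let $v\ge4$.

Let $b=0$ and let $P$ be a point of multiplicity $m\ge1$. By Lemma~\ref{lemma_defect}(d) we have $m\le a$. The projection $\cM/P$ has the digits $(a-m,m)$ and is canonical. So some line $\ell\ni P$ has $\cM(\ell)\ge q>a$. If $\ell$ contained a $0$-point $x$, then $\cM/x$ would violate Lemma~\ref{lemma_defect}(d). Hence $\ell$ lies in the support.

Let $b\ge1$ and assume that all multiplicities are less than $q$. We have $n\le(a+b)(q+1)<q^2$, and (\ref{eq_heavy}) holds for all $0$-points. If $\cM(y)>a$, then every line joining $y$ to a $0$-point is heavy. Then all lines through $y$ contain a further point of the support, contradicting $n<q^2$. So all multiplicities are at most $a=N'$.

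There are more than $q^3$ $0$-points, and a heavy line contains at most $q-1$ of them. Thus $\sum_\ell\nu(\ell)\ge bq^3/(q-1)$, and (\ref{eq_pairs}) gives $bq^4(q-a)\le(q-1)n^2$. On the other hand, $a+b\le q-1$ and $a+b\le b(a+1)\le b(q-a)$ give $(q-1)n^2\le(q^2-1)^2b(q-a)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_prime} and~\ref{thm_square}]
The rules follow from Theorem~\ref{thm_local}, Lemmas~\ref{lemma_bad} and~\ref{lemma_pairs}, and Proposition~\ref{prop_lift}. It remains to consider $\tau(p)$. Proposition~\ref{prop_lift} gives $\tau(p)>(p+1)/2$, and Lemma~\ref{lemma_bad}(b) gives $\tau(p)\le p$. This settles $p\le3$.

The points not covered by an inclusion-maximal partial line spread of size $p^2+1-a$ in $\PG(3,p)$ form a $p$-divisible set of $a(p+1)$ points that contains no line. Such partial spreads exist with $a=p-1$ for all primes $p\ge5$ \cite{Bruen71}, and with $a=5$ for $p=7$ \cite{Heden}. This gives the remaining claims.
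\end{proof}

\section{Minihypers and Griesmer codes}\label{sec_griesmer}
Let $k\ge3$ and $\lambda_0,\dots,\lambda_{k-2}\in\{0,\dots,q-1\}$. A (weighted) \emph{minihyper} with these digits is a multiset $\cF$ of points of $\PG(k-1,q)$ with $\#\cF=\sum_i\lambda_i[i+1]_q$ and $\cF(H)\ge m:=\sum_i\lambda_i[i]_q$ for all hyperplanes $H$. An $[n,k,D]_q$ code is a \emph{Griesmer code} if $n=\sum_{j<k}\lceil D/q^j\rceil$. Writing $D=sq^{k-1}-\sum_i\lambda_iq^i$, this means $n=s[k]_q-\sum_i\lambda_i[i+1]_q$.

\begin{Corollary}\label{cor_griesmer}
Let all pairs $(\lambda_i,\lambda_{i+1})$ with $0\le i\le k-3$ be good.
\begin{enumerate}
  \item[(a)] Every minihyper with these digits is a sum of subspaces, exactly $\lambda_i$ of which are $i$-spaces.
  \item[(b)] For every $s\ge1$, the multiset of points of every Griesmer code of dimension $k$ and minimum distance $D=sq^{k-1}-\sum_i\lambda_iq^i$ is $s\chi_V$ minus such a sum. So such a code exists if and only if the subspaces can be chosen to cover no point more than $s$ times.
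\end{enumerate}
The hypothesis holds if $q=p$ and all $\lambda_i\le(p-1)/2$, and if $q>2$ and all $\lambda_i<\sqrt q$.
\end{Corollary}
\begin{proof}
In case (b) let $\cK$ be the multiset of points of the code and $\cF:=s\chi_V-\cK$. Then $\#\cF=\sum_i\lambda_i[i+1]_q$ and $\cF(H)\ge m$ for all $H$. We will not need the sign of $\cF$.

In both cases $\cM(H):=\cF(H)-m$ defines a multiset of points of the dual space. Its cardinality is
$$
  [k-1]_q\,\#\cF-[k]_q\,m=\sum_i\lambda_iq^i[k-1-i]_q .
$$
For a point $P$, regarded as a hyperplane of the dual space, we have
$$
  \sum_{H\not\ni P}\cM(H)=q^{k-2}\big(\#\cF-\cF(P)\big)-q^{k-1}m=q^{k-2}\Big(\sum_i\lambda_i-\cF(P)\Big).
$$
So $\cM$ is $q^{k-2}$-divisible with digits $(\lambda_0,\dots,\lambda_{k-2})$, and $\cF$ is its defect function. By Theorem~\ref{thm_local} the multiset $\cM$ is a sum of pieces $q^i\chi_S$. By Lemma~\ref{lemma_defect}(a), $\cF$ is the sum of the corresponding $i$-spaces $S^\perp$, and there are $\lambda_i$ of them for each $i$.

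Conversely, if such a sum covers no point more than $s$ times, then subtracting it from $s\chi_V$ gives a code with the required parameters. The last statement follows from Proposition~\ref{prop_lift}.
\end{proof}

In particular, under the hypothesis of Corollary~\ref{cor_griesmer} the Griesmer bound is not attained whenever some $s+1$ of the prescribed subspaces have dimensions summing to more than $sk$, since these subspaces then have a common point.

\end{document}
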